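\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}_{\,3\text{--loop}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dg}[1]{\langle #1\rangle}

\begin{document}

\title[Odd $3$--loop Jacobi diagrams]
{A short proof that $3$--loop Jacobi diagrams of odd degree vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Moskovich and
Ohtsuki that every $3$--loop Jacobi diagram of odd degree is zero.
Using the defining relations and the binomial theorem, we write such
a diagram as a linear combination of mirror-symmetric ones.
\end{abstract}
\maketitle

\section{Introduction}

Jacobi diagrams are the uni-trivalent graphs in which the Kontsevich
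invariant of a knot is expanded. Modulo two local relations, AS and
IHX, they span a graded vector space whose dual describes the rational
Vassiliev invariants \cite{BN95}. Reversing the orientation of a knot
acts on a diagram with $k$ legs by the sign $(-1)^k$.

A long-standing conjecture says that every diagram with an odd number
of legs is zero, so that Vassiliev invariants do not see the
orientation of a knot; see \cite{BN95,Kup96}. The conjecture is easy
for one and two loops. Moskovich and Ohtsuki \cite{MO07} proved it for
three loops, and pointed out a gap in an earlier argument of Dasbach
\cite{Das97}. Their proof rests on a long calculation with skew
symmetric polynomials in four variables; see Remark \ref{rem.MO}.
Kuperberg \cite{Kup26} has recently proved the conjecture for up to
four loops, using twisted coefficients, weight polynomials and
diagrams with colored legs; see Remark \ref{rem.K}.

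Here we prove the $3$--loop theorem (Theorem \ref{thm.main}) by working
directly with the diagrams. The only difficult case is a tetrahedron
with legs, which we regard as a circle with three spokes. Exchanging
the feet of two neighboring spokes changes the diagram by a ladder,
that is, a circle with two parallel chords, and odd ladders vanish by
mirror symmetry. If the legs on the circle form a single block, we can
therefore carry a foot from one end of the block to the other by going
the other way around the circle. When legs are recorded by
polynomials, this kills every finite difference $g(x+y)-g(x)$, where
$y$ stands for a leg on the moving spoke. But every multiple of $y$ is
such a difference, and every edge of a tetrahedron can be drawn as that
spoke. So every odd tetrahedron vanishes.

The polynomial notation is due to Nakatsuru \cite{Nak98}. The reduction
to ladders and tetrahedra, the IHX relation between them, and the
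mirror argument are all in \cite{MO07}. Our contribution is the short
treatment of the tetrahedron just described.

Section \ref{sec.J} fixes the conventions. Section \ref{sec.3} proves
the theorem, apart from a classical fact on finite differences, whose
proof is recalled in Section \ref{sec.lem}. No result of the papers
cited above is assumed.

\section{Jacobi diagrams}
\label{sec.J}

This section recalls the definitions, with the IHX relation drawn in
the form in which we shall use it.

A \emph{Jacobi diagram} is a finite graph with only univalent and
trivalent vertices, together with a cyclic order of the half-edges at
each trivalent vertex. In pictures this order is counterclockwise.
The \emph{degree} is half the number of vertices. A \emph{leg} is an
edge with a univalent end; legs are not labeled. The \emph{AS relation}
says that reversing one cyclic order multiplies a diagram by $-1$. The
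\emph{IHX relation} is the following identity among diagrams that agree
outside the part shown:
\begin{equation}
\label{eq.ihx}
\begin{tikzpicture}[thick,baseline=8pt]
\draw[->] (-.8,0)--(.8,0);
\draw (-.3,0)--(-.3,.7) node[above]{$p$};
\draw (.3,0)--(.3,.7) node[above]{$q$};
\end{tikzpicture}
\quad-\quad
\begin{tikzpicture}[thick,baseline=8pt]
\draw[->] (-.8,0)--(.8,0);
\draw (.3,0)--(-.3,.7) node[above]{$p$};
\draw (-.3,0)--(.3,.7) node[above]{$q$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[thick,baseline=8pt]
\draw[->] (-.8,0)--(.8,0);
\draw (0,0)--(0,.35)--(-.3,.7) node[above]{$p$};
\draw (0,.35)--(.3,.7) node[above]{$q$};
\end{tikzpicture}\ .
\end{equation}
In words, let two branches $p$ and $q$ meet a directed line from its
left at adjacent vertices. Then ``$p$ before $q$'' minus ``$q$ before
$p$'' is the diagram in which $p$ and $q$ merge into one edge, the
\emph{stem}, before reaching the line. The direction is only an aid to
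description.

A diagram is \emph{$3$--loop} if it is connected with first Betti
number $3$. Let $\A$ be the $\Q$--vector space generated by these
diagrams modulo AS and IHX. It is graded by degree.

A diagram in which two legs share a vertex equals its own negative by
AS, and we discard such diagrams. In any other $3$--loop diagram,
erasing the legs and smoothing their points of attachment leaves a
connected trivalent graph with four vertices, the \emph{internal
graph}. If there are $k$ legs, the diagram thus has $k+4$ trivalent
vertices and degree $k+2$. So odd degree means an odd number of legs.

When $q$ is a leg, \eqref{eq.ihx} read from right to left pushes this
leg off the edge $p$, through an endpoint, onto the other two
half-edges there. By repeating this we can \emph{clear} of legs any
edge of the internal graph that has distinct endpoints. The internal
graph is unchanged, and the legs move only to adjacent edges.

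\section{$3$--loop Jacobi diagrams}
\label{sec.3}

In Section \ref{sec.span} we reduce to two internal graphs. In Section
\ref{sec.poly} we write down the relations needed for the tetrahedron,
and in Section \ref{sec.odd} we deduce the theorem.

\subsection{A spanning set for $3$--loop Jacobi diagrams}
\label{sec.span}

Call a diagram a \emph{ladder} or a \emph{tetrahedron} if its internal
graph is, respectively,
\begin{equation}
\label{eq.two}
\begin{tikzpicture}[thick,baseline=-2pt]
\draw (0,0) circle (.65);
\draw (25:.65)--(155:.65);
\draw (-25:.65)--(205:.65);
\end{tikzpicture}
\qquad\text{or}\qquad
\begin{tikzpicture}[thick,baseline=-2pt]
\draw (0,0) circle (.65);
\foreach \t in {90,210,330} {\draw (0,0)--(\t:.65);}
\end{tikzpicture}\ .
\end{equation}
The first graph is a $4$--cycle with two opposite edges doubled, and
the second is the complete graph on four vertices.

\begin{lem}
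\label{lem.span}
Ladders and tetrahedra span $\A$.
\end{lem}

\begin{proof}
Suppose that the internal graph has a self-loop at a vertex $u$, and
let $uu'$ be the other edge at $u$. Since the graph is connected and has
four vertices, the other two edges at $u'$ lead to vertices different
from $u$ and $u'$. Clear $uu'$, and apply \eqref{eq.ihx} with $uu'$ as
the stem and the self-loop as the line. In both resulting diagrams the
self-loop has become a double edge, and no new self-loop has appeared.
Hence diagrams whose internal graphs have no self-loops span $\A$.

If such a graph has no multiple edge, it is complete. Otherwise, by
connectedness, some two vertices are joined by exactly two edges. They
send two edges to the other two vertices, whose four remaining
half-edges must form a second double edge. This is the first graph of
\eqref{eq.two}.
\end{proof}

\subsection{Polynomial notation for tetrahedra}
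\label{sec.poly}

Draw the second graph of \eqref{eq.two} as a counterclockwise circle
with three spokes directed outward. Number the feet of the spokes
$v_1,v_2,v_3$ along the circle, and let the $i$th arc be the one that
ends at $v_i$:
\[
\begin{tikzpicture}[thick]
\draw (0,0) circle (1.25);
\foreach \t/\n in {90/1,210/2,330/3} {
  \draw (0,0)--(\t:1.25);
  \draw[->] (0,0)--(\t:.75);
  \draw[->] ({\t-70}:1.25) arc ({\t-70}:{\t-57}:1.25);
  \node at (\t:1.53) {$v_{\n}$};
  \node at ({\t-60}:1.58) {$x_{\n}$};
  \node at ({\t+25}:.75) {$y_{\n}$};
}
\end{tikzpicture}
\]
Let $\dg{x_1^{m_1}x_2^{m_2}x_3^{m_3}y_1^{n_1}y_2^{n_2}y_3^{n_3}}$ be the
diagram with $m_i$ legs on the $i$th arc and $n_i$ legs on the $i$th
spoke, all attached from the left. Put $R=\Q[y_1,y_2,y_3]$, and extend
this notation to a $\Q$--linear map
$\dg{\,\cdot\,}\colon R[x_1,x_2,x_3]\to\A$.

Apply \eqref{eq.ihx} with the circle as the line, the $i$th spoke as
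$p$, and a leg as $q$. For $i=1,2$ and any monomial $M$, it reads
$\dg{Mx_{i+1}}-\dg{Mx_i}=\dg{My_i}$. Thus inside the brackets we may
substitute
\begin{equation}
\label{eq.subst}
x_2=x_1+y_1,\qquad x_3=x_1+y_1+y_2 .
\end{equation}
Taking both $p$ and $q$ to be spokes gives the other relation we need.
Let $\cL\subset\A$ be the subspace spanned by the ladders.

\begin{lem}
\label{lem.round}
For every $g\in R[x]$ we have $\dg{g(x_2)-g(x_1)}\in\cL$.
\end{lem}

\begin{proof}
By linearity, let $g=hx^m$ with $h$ a monomial in $y_1,y_2,y_3$. Keep
fixed the tripod formed by the spokes, with its cyclic orders and with
the legs prescribed by $h$. A way of attaching its feet and $m$ further
legs to the circle from the left is then described by a cyclic word in
$v_1,v_2,v_3$ and $m$ copies of a letter $\ell$.

By \eqref{eq.ihx}, exchanging two feet that are adjacent in the word
changes the diagram by one in which their spokes merge. That diagram is
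a ladder: the two merging spokes form one double edge, and the circle
forms the other. Hence, modulo $\cL$,
\[
\dg{hx_1^m}=(\ell^m\,v_1v_2v_3)\equiv(\ell^m\,v_2v_1v_3)
\equiv(\ell^m\,v_2v_3v_1)=(v_1\,\ell^m\,v_2v_3)=\dg{hx_2^m}.
\qedhere
\]
\end{proof}

\subsection{Odd degree part}
\label{sec.odd}

We can now prove the theorem of Moskovich and Ohtsuki
\cite[Theorem 3.1]{MO07}.

\begin{thm}
\label{thm.main}
The odd degree part of $\A$ is zero.
\end{thm}

\begin{proof}
Let $D$ be a tetrahedron with at least one leg. Draw it so that an edge
carrying a leg is the first spoke. By AS, $D=\pm\dg{y_1M}$ for a
monomial $M$. By \eqref{eq.subst}, it follows that
$D=\dg{y_1f(x_1)}$ for some $f\in R[x]$. Lemma \ref{lem.diff} gives
$g\in R[x]$ with $y_1f(x)=g(x+y_1)-g(x)$. Therefore, by
\eqref{eq.subst} and Lemma \ref{lem.round},
\[
D=\dg{g(x_1+y_1)-g(x_1)}=\dg{g(x_2)-g(x_1)}\in\cL .
\]

In view of Lemma \ref{lem.span} and the grading, it remains to show that
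a ladder $E$ with an odd number $k$ of legs is zero. Draw its internal
graph as in \eqref{eq.two}. The two side edges are disjoint, so we may
clear both, and assume that all legs lie on the four edges crossing the
vertical axis. By AS we may also assume that the legs point upward.
Space them symmetrically about the axis. Reflection in the axis is then
an automorphism of the underlying graph of $E$ that reverses the cyclic
order at all $k+4$ trivalent vertices. Hence $E=(-1)^{k+4}E=-E$, and
$E=0$.
\end{proof}

\begin{rem}
\label{rem.MO}
In \cite{MO07} the tetrahedra are first divided by their symmetry group
$\mathfrak S_4$. The theorem then becomes the surjectivity of a skew
symmetrizer on a certain subalgebra \cite[Lemma 4.1]{MO07}. This is
proved by counting dimensions and showing, through two asymptotic
expansions, that a three-parameter family of polynomials is linearly
independent. (That calculation replaced the treatment of the
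tetrahedron proposed in the preprint \cite{Mos05}.) Here its place is
taken by Lemma \ref{lem.round} and Lemma \ref{lem.diff}, and the action
of $\mathfrak S_4$ on polynomials never appears. Neither lemma involves
parity, so the proof also shows that ladders span the part of $\A$ with
$k$ legs for every $k\ge1$.
\end{rem}

\begin{rem}
\label{rem.K}
Kuperberg \cite{Kup26} identifies legs with twisted coefficients in a
symmetric power of the cohomology of the internal graph. He treats
graphs with bridges by means of connected sums of diagrams with
commuting colored legs. He also passes to the dual weight polynomials,
and kills them by a symmetry after restricting the variables on which
they depend. The proof above needs no twisted coefficients, colored
legs or duality, but it covers only three loops. This comparison is
based on \cite{Kup26} up to its Lemma 4.3. We have not compared our
argument with the later vanishing criteria there, one of which may be
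dual to our reduction of tetrahedra to ladders, and we claim no
priority for that reduction as a statement.
\end{rem}

\section{A lemma on finite differences}
\label{sec.lem}

It remains to supply the lemma used for Theorem \ref{thm.main}. It is
the classical fact behind Bernoulli's formula for sums of powers.

\begin{lem}
\label{lem.diff}
Let $R$ be a commutative $\Q$--algebra and let $y\in R$. For every
$f\in R[x]$ there is $g\in R[x]$ such that $g(x+y)-g(x)=y\,f(x)$.
\end{lem}

\begin{proof}
The polynomials $f$ for which such a $g$ exists form an $R$--submodule
of $R[x]$. By the binomial theorem,
\[
\frac{(x+y)^{n+1}-x^{n+1}}{n+1}
=y\,\bigl(x^n+\text{terms of lower degree in $x$}\bigr).
\]
So this submodule contains a monic polynomial of every degree $n\ge0$,
and is therefore all of $R[x]$.
\end{proof}

\end{document}
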